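\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt,leftmargin=*}
\title{Optimal Recourse for Consistent Submodular Maximization\\ with Lookahead and Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An algorithm receives $n$ elements one by one and must always hold at most
$k$ of those it has received. The held set should be nearly optimal for a
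monotone submodular function, and the recourse, which is the number of
elements changed at one arrival, should be small. It was recently shown
that a deterministic algorithm that sees $O(\eps k)$ future arrivals can
keep the ratio $1-1/e-\eps$ at all times, with recourse $O(\eps^{-3})$ and
$(n+1)^{O(\eps^{-2})}$ evaluations of the function. We give a
deterministic algorithm with the same ratio and no more lookahead that has
recourse $O(1/\eps)$ and makes $O(n^2\min\{\eps^{-7},k^3\})$ evaluations.
The best previous recourse for this ratio was $O(\eps^{-2})$, even with
randomization or with the whole sequence known in advance. We also prove
that recourse $\Omega(1/\eps)$ is necessary for every algorithm that makes
polynomially many evaluations, even if it is randomized and knows the
whole sequence. Together with a known barrier, this shows that for small
$\eps$ and large $k$ the optimal recourse with lookahead $\Lambda$ is
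$\Theta(1/\eps+k/(\Lambda+1))$. The algorithm renews its set at a steady
rate. Its analysis rests on a single benchmark set that serves all
upcoming times, and on a fractional greedy step that keeps few coordinates
fractional.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $f$ be a monotone submodular function on a ground set
$V=\{e_1,\ldots,e_n\}$, with $f(\varnothing)=0$. Consistent submodular
maximization, introduced by \citet{duetting2024}, reveals the elements in
the order of their indices. At time $t$ the algorithm must hold a subset
$S_t$ of $X_t=\{e_1,\ldots,e_t\}$ with at most $k$ elements, and $f(S_t)$
is compared with the value $\OPT_t$ of the best such subset. The algorithm
learns $f$ through value queries. Its recourse is the largest number
$|S_t\triangle S_{t-1}|$ of changes made at one arrival, and the aim is a
recourse that does not grow with $k$ or $n$.

With no limit on recourse, the best ratio for polynomially many queries is
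$q=1-1/e$ \citep{nemhauser1978,nemhauserwolsey1978}. With constant
recourse and no view of the future, it drops to $2-\sqrt2$, even for
randomized algorithms \citep{fu2026}. \Citet{balkanski2026} let the
algorithm query elements that have not yet arrived, and asked whether
efficient algorithms can then approach $q$. \Citet{aggarwal2026} showed
that they can. The main result of that paper is a deterministic algorithm
that sees $\lceil\eps k/3\rceil$ arrivals ahead and has ratio $q-\eps$,
recourse $O(\eps^{-3})$ and $(n+1)^{O(\eps^{-2})}$ queries. The same paper
reaches recourse $O(\eps^{-2})$ by using either randomization or the whole
sequence, and leaves open whether a deterministic algorithm with short
lookahead can do so.

We answer that question and determine the optimal recourse. Our
deterministic algorithm sees at most $\eps k/13$ arrivals ahead and
satisfies
\[
 f(S_t)\ge(q-\eps)\OPT_t\qquad\text{and}\qquad
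 |S_t\triangle S_{t-1}|=O(1/\eps)\qquad\text{for all }t
\]
(Theorem~\ref{thm:main}). It makes $O(n^2\min\{\eps^{-7},k^3\})$ queries,
so $\eps$ no longer appears in the exponent of $n$. In the other
direction, an algorithm with polynomially many queries and constant
recourse $C$ has ratio at most $q-\Omega(1/C)$, even if it is randomized
and knows the whole sequence (Theorem~\ref{thm:lower}). Hence the best
ratio with recourse $C$ is $q-\Theta(1/C)$, and no constant recourse gives
$q$ itself. For small $\eps$ and large $k$, the optimal recourse with
lookahead $\Lambda$ is $\Theta(1/\eps+k/(\Lambda+1))$, for deterministic
and randomized algorithms alike (Corollary~\ref{cor:tradeoff}).
Table~\ref{tab:results} lists the old and new bounds.

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Type & Lookahead & Queries & Recourse\\
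\midrule
\multicolumn{5}{@{}l}{\emph{Algorithms}}\\
\citet[Thm.~5.3]{aggarwal2026} & deterministic & $\lceil\eps k/3\rceil$ & $(n+1)^{O(\eps^{-2})}$ & $O(\eps^{-3})$\\
\citet[Cor.~5.4]{aggarwal2026} & deterministic & whole sequence & $(n+1)^{O(\eps^{-3})}$ & $O(\eps^{-2})$\\
\citet[Thm.~5.6]{aggarwal2026} & randomized & $\lceil\eps k/3\rceil$ & $O(n^2k)$ & $O(\eps^{-2})$\\
\textbf{Theorem~\ref{thm:main}} & deterministic & $\lfloor\eps k/13\rfloor$ & $O(n^2\min\{\eps^{-7},k^3\})$ & $O(\eps^{-1})$\\
\midrule
\multicolumn{5}{@{}l}{\emph{Lower bounds on recourse, for small $\eps$ and large $k$}}\\
\citet[Prop.~5.8]{aggarwal2026} & randomized & $\Lambda$ & polynomial & $\Omega(k/(\Lambda+1))$\\
\textbf{Theorem~\ref{thm:lower}} & randomized & whole sequence & polynomial & $\Omega(\eps^{-1})$\\
\bottomrule
\end{tabular}
\caption{Resources for the ratio $q-\eps$. Randomized ratios are in
expectation at each fixed time. The first lower bound is a reduction to
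\citet{fu2026}. The only earlier entry that Theorem~\ref{thm:main} does
not always improve is the query bound $O(n^2k)$ of the randomized
algorithm, which is smaller than ours when $k$ is below $\eps^{-7}$.}
\label{tab:results}
\end{table}

\paragraph{Approach.}
Earlier deterministic algorithms with lookahead compute a good set from
time to time, and then look for a safe moment and a safe path to move to
it. Ours moves all the time. It selects $O(1/\eps)$ elements per arrival
on average, and holds the most recently selected elements together with
the last $O(\eps k)$ arrivals. An element selected now is therefore held
at many future times. Each of these times has its own optimum and keeps
its own part of the earlier selections, and one choice has to serve them
all.

Three tools make this possible. First, as the future time $t$ increases,
the part $W_t$ of the earlier selections that it keeps shrinks, while the
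set $R_t$ of arrivals that it adds grows. Lemma~\ref{lem:common} uses this
opposite nesting to find one set $O$ with
$f(W_t\cup O)\ge\OPT_t-f(R_t\mid W_t)$ for all $t$ at once. Second, we pay
for the error term $f(R_t\mid W_t)$ by running greedy on
$(1-s)f(W_t)+sf(W_t\cup R_t)$, where $s$ rises from $0$ to $1$ while $W_t$
is being filled. The gain from raising $s$ is exactly the error term.
Third, we imitate a random element of $O$ deterministically by very small
fractional steps. After each step we restore the property that the number
of fractional coordinates is at most the number of objectives. Rounding
all of them up then costs only $O(\eps k)$ places.

The lower bound combines three hard instances of static maximization. It
has two times, about $k/(10C)$ arrivals apart, at which the ratio $q$
calls for very different sets of old elements. An algorithm with recourse
$C$ must use nearly the same set at both times, and so it loses
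$\Omega(1/C)$ at one of them.

\section{Related work}
\label{sec:related}

\paragraph{Consistency without lookahead.}
Deterministic algorithms with constant recourse cannot exceed $1/2$
\citep{duetting2024}. For randomized algorithms the threshold is $2/3$
with unrestricted queries \citep{duetting2025} and $2-\sqrt2$ with
polynomially many \citep{fu2026}. For weighted coverage functions,
\citet{fu2026} give a randomized algorithm with ratio $q-\eps$ in
expectation and recourse $O(1/\eps)$.

\paragraph{Consistency with lookahead.}
With the whole sequence and unrestricted queries, \citet{balkanski2026}
found the thresholds $3/4$ for deterministic and about $0.7942$ for
randomized algorithms. In particular, an absolute constant recourse then
gives ratio $2/3>q$, so the limit on queries in Theorem~\ref{thm:lower} is
needed. From \citet{duetting2025} and \citet{balkanski2026} we take the
device of reserving room for recent arrivals, and the
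benchmark~\eqref{eq:P}. The closest work is \citet{aggarwal2026}. Its
Theorem~4.5 uses the nesting of future arrivals to serve many times with
one greedy sequence; Lemma~\ref{lem:common} treats the case in which these
times also keep different old sets. Lowering an estimate of the optimum
after a failed search is also an idea of that paper.

\paragraph{Greedy methods and several objectives.}
Our fractional step is modeled on continuous greedy
\citep{calinescu2011,fns2011}, but is evaluated with the extension of
\citet{lovasz1983}. Weights that change during a greedy run appear in the
distorted greedy methods of \citet{feldman2021} and \citet{harshaw2019}.
Several submodular objectives with a common optimal set were studied by
\citet{chekuri2010} and \citet{udwani2018}. We balance our objectives with
the quadratic potential of \citet{blackwell1956}. Keeping no more
fractional variables than constraints is a classical technique
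\citep{beckfiala1981,barany1981}. For submodular functions it is used by
\citet{buchbinder2018}, and by \citet[Lemma~C.1]{aggarwal2026} together
with the chain inequality~\eqref{eq:chain}.

\paragraph{Query lower bounds.}
Hiding an optimal set among elements that look identical goes back to
\citet{nemhauserwolsey1978}, and \citet{vondrak2013} developed it into a
general method. Each of the three parts of our hard instance is of this
kind. The new ingredient is the way they are combined.

\section{Model}
\label{sec:model}

We use the model of \citet{aggarwal2026}. For sets $A,B\subseteq V$ write
$f(A\mid B)=f(A\cup B)-f(B)$, and write $f(e\mid B)$ when $A=\{e\}$. The
function $f$ has $f(\varnothing)=0$ and is monotone and submodular, which
amounts to
\begin{equation}
 f(A\mid B)\ge f(A\mid B')\ge0\qquad\text{for all $A$ and all }B\subseteq B'.
 \label{eq:dr}
\end{equation}
Two standard consequences are $f(A\cup B)\le f(A)+f(B)$ and
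$f(A\mid B)\le\sum_{e\in A}f(e\mid B)$. We assume $1\le k<n$, and put
$S_0=\varnothing$, $X_t=\varnothing$ for $t\le0$, and
$z_+=\max\{z,0\}$.

An algorithm with lookahead $\Lambda$ knows, at time $t$, the first
$\min\{t+\Lambda,n\}$ elements and may query any set of them. Its output
must satisfy $S_t\subseteq X_t$ and $|S_t|\le k$. Full foresight means
$\Lambda=n$. We write $C_t=|S_t\triangle S_{t-1}|$ and
\[
 \OPT_t=\max\{f(S):S\subseteq X_t,\ |S|\le k\}.
\]
The algorithm has ratio $\rho$ if $\E f(S_t)\ge\rho\OPT_t$ for every
instance and every $t$. The instance is fixed before any random choices
are made, and for a deterministic algorithm the expectation can be
omitted. We measure cost by the number of queries. Besides its queries,
our algorithm performs polynomially many comparisons and exact arithmetic
operations.

We use one published fact about the static problem: the greedy algorithm
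with budget $k$ on $X_t$ makes $O(nk)$ queries, on sets of at most $k$
elements, and returns a set of value at least $q\OPT_t\ge\OPT_t/2$
\citep{nemhauser1978}.

\section{The selection subproblem}
\label{sec:selection}

This section shows how to make one small selection that helps many future
times together. We begin with the existence of a common benchmark. In the
lemma, $W_t$ stands for the earlier selections that are still held at time
$t$, and $Q_t$ for the elements that arrive between now and $t$.

\begin{lemma}[A common benchmark]
\label{lem:common}
Let $W_1\supseteq\cdots\supseteq W_r$ and $Q_1\subseteq\cdots\subseteq Q_r$
be subsets of $V$, and let $T_1,\ldots,T_r$ be real numbers. Put
\begin{equation}
 \pi_t=\sum_{i=2}^tf(Q_i\mid W_i\cup Q_{i-1}),\qquad
 \tau\in\arg\max_t\,(T_t-\pi_t).
 \label{eq:tau}
\end{equation}
Every set $O$ with $f(O\cup Q_\tau)\ge T_\tau$ satisfies
\[
 f(W_t\cup O)\ge T_t-f(Q_t\mid W_t)\qquad(1\le t\le r).
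\]
\end{lemma}

\begin{proof}
If $t\le\tau$, then $W_t\supseteq W_i$ for $t<i\le\tau$, so
by~\eqref{eq:dr}
\[
 f(W_t\cup Q_\tau)-f(W_t\cup Q_t)
 =\sum_{i=t+1}^\tau f(Q_i\mid W_t\cup Q_{i-1})\le\pi_\tau-\pi_t.
\]
If $t>\tau$, then $W_t\subseteq W_i$ for $\tau<i\le t$, so
\[
 f(W_t\cup Q_t)-f(W_t\cup Q_\tau)
 =\sum_{i=\tau+1}^tf(Q_i\mid W_t\cup Q_{i-1})\ge\pi_t-\pi_\tau.
\]
In both cases
$f(W_t\cup Q_\tau)-f(W_t\cup Q_t)\le\pi_\tau-\pi_t\le T_\tau-T_t$, where
the last step is the choice of $\tau$. Therefore
\[
 f(O\mid W_t)\ge f(O\mid W_t\cup Q_\tau)
 \ge T_\tau-f(W_t\cup Q_\tau)\ge T_t-f(W_t\cup Q_t).
\]
Adding $f(W_t)$ to both sides proves the lemma.
\end{proof}

Selections will be fractional. For a monotone submodular function $g$ on
a set $X$, not necessarily with $g(\varnothing)=0$, and for
$x\in[0,1]^X$, the Lov\'asz extension is
\[
 \hat g(x)=\int_0^1g(\{e:x_e>\theta\})\,d\theta.
\]
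It is computed by evaluating $g$ on the level sets of $x$, and it is at
most the value of $g$ on the support of $x$. We write $\|x\|=\sum_ex_e$,
and $\one_Z$ for the indicator vector of $Z$.

\begin{lemma}[Growing and thinning a fractional set]
\label{lem:lovasz}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $x\in[0,1]^X$ have support $Z$, let $e\in X$ and
$0<\gamma\le1/k$, and put
\begin{equation}
 x'=(1-\gamma)x+\gamma\one_Z+\gamma k\one_{\{e\}\setminus Z}.
 \label{eq:grow}
\end{equation}
Then $\hat g(x')\ge(1-\gamma)\hat g(x)+\gamma\,[g(Z)+k\,g(e\mid Z)]$ for
every monotone submodular $g$.
\item Let $x'\in[0,1)^X$ have exactly $J+1$ nonzero coordinates, and let
at most $J$ monotone submodular functions $g_t$ be given. With $J+2$
evaluations of each $g_t$, on subsets of the support of $x'$, one can
compute $y\in[0,1]^X$ such that $y$ has at most $J$ coordinates in
$(0,1)$, $\|y\|\le\|x'\|$, and $\hat g_t(y)\ge\hat g_t(x')$ for all $t$.
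\end{enumerate}
\end{lemma}

Appendix~\ref{app:lovasz} proves Lemma~\ref{lem:lovasz}. The middle term
of~\eqref{eq:grow} matters for the following reason. The gain of $e$ is
measured as if all of $Z$ were already selected, and raising the
coordinates in $Z$ makes up for this. It adds at most $\gamma|Z|$ to
$\|x\|$, which is why $Z$ must be kept small.

Fix positive integers $N$ and $J$, put $\eta=1/N$, and fix a step size
$\gamma$ with $0<\gamma\le\eta^2/((k+2)J)$. For integers $a\ge0$ let
\[
 \alpha_a=\frac{a\gamma}{1-\gamma},\qquad\beta_a=1-(1-\gamma)^a.
\]
A \emph{state} consists of a nonempty set $X\subseteq V$ of available
elements, a vector $x\in[0,1)^X$ whose support $Z$ has at most $J$
elements, and at most $J$ \emph{tasks}, indexed by integers $t$. Task $t$
has a set $G_t$ of settled elements, sets $Q_t\subseteq R_t$ of arrivals,
an age $a_t\ge0$, a scale $U_t>0$, and a target
$T_t\in\{0,\eta U_t,2\eta U_t,\ldots,U_t\}$. It also has a benchmark
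$P_t\ge0$, which the algorithm does not know. Define the objective, the
value and the deficit of the task by
\begin{equation}
\begin{gathered}
 g_{t,a}(S)=(1-\alpha_a)f(G_t\cup S)+\alpha_af(G_t\cup R_t\cup S),\\
 \Psi_t=\hat g_{t,a_t}(x),\qquad
 D_t=\frac{(\beta_{a_t}T_t-\Psi_t)_+}{U_t}.
\end{gathered}
 \label{eq:task}
\end{equation}
When $\alpha_a\le1$, the function $g_{t,a}$ is monotone and submodular.
The deficit measures how far the task lags behind the usual greedy curve
$\beta_a$.

\begin{definition}[The selection subproblem]
\label{def:state}
A state is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $G_t\supseteq G_{t'}$ and $Q_t\subseteq Q_{t'}$ for all tasks $t<t'$;
\item for each task, some $O\subseteq X$ with $|O|\le k$ has
$f(O\cup Q_t)\ge P_t$;
\item for each task, $\alpha_{a_t+1}\le1$, and
$f(G_t\cup R_t\cup Z\cup\{e\})\le U_t$ for all $e\in X$.
\end{enumerate}
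It is \emph{on schedule} if
\begin{equation}
 \sum_tD_t^2\le\eta^2\qquad\text{and}\qquad
 T_t\ge P_t-\eta U_t\ \text{ for every task }t.
 \label{eq:schedule}
\end{equation}
Given a state with both properties, the selection subproblem is to
increase every age by one and stay on schedule, while selecting a total
weight of at most $\gamma(k+J)$.
\end{definition}

Algorithm~1 solves it. With $W_t=G_t\cup Z$, the score of an element
$e\in X$ for task $t$ is
\begin{equation}
 v_t(e)=f(R_t\mid W_t)+g_{t,a_t+1}(Z)+k\,g_{t,a_t+1}(e\mid Z),
 \label{eq:score}
\end{equation}
and $e$ is \emph{acceptable} if
\begin{equation}
 \sum_t\Bigl((1-\gamma)D_t+\gamma\,\frac{T_t-v_t(e)}{U_t}\Bigr)_+^2\le\eta^2.
 \label{eq:test}
\end{equation}

\begin{center}
\begin{minipage}{0.97\textwidth}
\hrule\vspace{5pt}
\textbf{Algorithm 1. One step for all tasks}
\begin{enumerate}
\item Compute $\Psi_t$ and $v_t(e)$ for all tasks $t$ and all $e\in X$.
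\item While no element is acceptable: find the task $\tau$ given
by~\eqref{eq:tau} for the sets $W_t$, $Q_t$ and the targets $T_t$, with
the tasks taken in increasing order; decrease $T_\tau$ by $\eta U_\tau$;
and recompute $D_\tau$.
\item Form $x'$ by~\eqref{eq:grow} with the first acceptable $e$. If $x'$
has $J+1$ nonzero coordinates, compute $y$ by Lemma~\ref{lem:lovasz}(b)
for the functions $g_{t,a_t+1}$. Otherwise put $y=x'$.
\item \emph{Settle} the elements of $E=\{e:y_e=1\}$: add them to every
$G_t$ and put $x=y-\one_E$. Increase every age by one.
\end{enumerate}
\vspace{2pt}\hrule
\end{minipage}
\end{center}

\begin{theorem}[Progress for all tasks]
\label{thm:step}
Started in an admissible state that is on schedule, Algorithm~1 ends in a
state that is on schedule, and the new vector $x^{\rm new}$ satisfies
\begin{equation}
 \|x^{\rm new}\|+|E|\le\|x\|+\gamma(k+J).
 \label{eq:mass}
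\end{equation}
It makes $O((|X|+J)J)$ queries, each on a subset of
$G_t\cup R_t\cup Z\cup\{e\}$ for some task $t$ and some $e\in X$.
\end{theorem}

\begin{proof}
Write $g_t=g_{t,a_t+1}$. We first show that in step~2 the task $\tau$ has
$T_\tau>P_\tau$. Suppose instead that $T_\tau\le P_\tau$. By (A2), some
$O\subseteq X$ with $|O|\le k$ has $f(O\cup Q_\tau)\ge T_\tau$. By (A1),
Lemma~\ref{lem:common} applies, and since $Q_t\subseteq R_t$ it gives
$f(W_t\cup O)\ge T_t-f(R_t\mid W_t)$ for every task. Draw a random $e\in X$
that equals each element of $O$ with probability at least $1/k$. Marginal
values are nonnegative, so
\[
 g_t(Z)+k\,\E g_t(e\mid Z)\ge g_t(Z)+\sum_{o\in O}g_t(o\mid Z)
 \ge g_t(Z\cup O)\ge f(W_t\cup O).
\]
Hence $\E v_t(e)\ge T_t$ for every task. By (A3),
$0\le v_t(e)\le(k+2)U_t$. Let $\tilde v_t$ be $v_t(e)$ multiplied by a
constant in $[0,1]$ chosen so that $\E\tilde v_t=T_t$. Its variance is at
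most $\E\tilde v_t^2\le(k+2)U_tT_t\le(k+2)U_t^2$. Replacing $v_t(e)$ by
$\tilde v_t$ and dropping the positive part can only increase the left
side of~\eqref{eq:test}. The expectation of that side is therefore at
most
\[
 \sum_t\bigl[(1-\gamma)^2D_t^2+\gamma^2(k+2)\bigr]
 \le(1-\gamma)\eta^2+\gamma\cdot\gamma(k+2)J\le\eta^2.
\]
So some element is acceptable, a contradiction.

It follows that each decrease keeps $T_\tau\ge P_\tau-\eta U_\tau$. It
also keeps $T_\tau\ge0$, because $T_\tau$ was a positive multiple of
$\eta U_\tau$. No deficit grows, so~\eqref{eq:schedule} holds throughout
step~2, and the loop ends after at most $NJ$ rounds.

Next we bound the new deficits. For every $S\subseteq Z$,
\[
 g_t(S)-g_{t,a_t}(S)=\frac\gamma{1-\gamma}f(R_t\mid G_t\cup S)
 \ge\frac\gamma{1-\gamma}f(R_t\mid W_t).
\]
Integrating over the level sets of $x$ gives
$(1-\gamma)\hat g_t(x)\ge(1-\gamma)\Psi_t+\gamma f(R_t\mid W_t)$.
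Since $\gamma k<1$, we have $x'\in[0,1)^X$, and Lemma~\ref{lem:lovasz}
gives
\[
 \hat g_t(y)\ge\hat g_t(x')\ge(1-\gamma)\Psi_t+\gamma v_t(e).
\]
For $0\le\theta<1$, the level set of $y$ at $\theta$ is the union of $E$
and the level set of $x^{\rm new}$. Thus the new value $\Psi_t^{\rm new}$
equals $\hat g_t(y)$. As $\beta_{a+1}=(1-\gamma)\beta_a+\gamma$,
\[
 \beta_{a_t+1}T_t-\Psi_t^{\rm new}
 \le(1-\gamma)(\beta_{a_t}T_t-\Psi_t)+\gamma(T_t-v_t(e)).
\]
So the square of the new deficit is at most the term for $t$
in~\eqref{eq:test}, and the new state is on schedule.

The vector $x^{\rm new}$ lies in $[0,1)^X$ and has at most $J$ nonzero
coordinates, and
$\|x^{\rm new}\|+|E|=\|y\|\le\|x'\|\le\|x\|+\gamma J+\gamma k$.
Finally, each task needs $O(|X|)$ queries for its scores and $O(J)$ for
$\Psi_t$, for~\eqref{eq:tau} and for step~3. None of these depends on the
targets, so further rounds of step~2 need no new queries.
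\end{proof}

\section{Main results}
\label{sec:main}

\subsection{Deterministic algorithm}
\label{sec:algorithm}

Let $N=\lceil26/\eps\rceil$ and $\eta=1/N$. If $k<N$, the algorithm reruns
greedy at every arrival. Otherwise it sets
\begin{equation}
\begin{gathered}
 b=\lfloor\eta k\rfloor,\qquad L=\min\{b,N\},\qquad w=\lfloor b/L\rfloor,
 \qquad\Lambda=(L+1)w,\\
 J=L\min\{w,N\},\qquad M=(k+2)N^2J,\qquad\gamma=(1-8\eta)/M.
\end{gathered}
 \label{eq:parameters}
\end{equation}
Put $t_j=jw$, and let block $j$ consist of the times $t\le n$ with
$t_{j-1}<t\le t_j$. At each time $t_i$ with $i\ge1$, the algorithm runs
\emph{phase} $i$, which is $M/L$ steps of Algorithm~1. The set for block
$j$ is built during the $L$ phases $j-L-1,\ldots,j-2$. Let $E_i$ be the
set of elements settled in phase $i$, and let $Z_i$ be the support of $x$
at its end; both are empty for $i\le0$. The \emph{core} of block $j$ is
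\begin{equation}
 A_j=E_{j-L-1}\cup\cdots\cup E_{j-2}\cup Z_{j-2}.
 \label{eq:core}
\end{equation}

Only a few times in each block need a task. For $t$ in block $j$, put
$H_t=X_t\setminus X_{t_{j-1}}$ and
\begin{equation}
 P_t=\max\{f(O\cup H_t):O\subseteq X_{t_{j-1}},\ |O|\le k\}.
 \label{eq:P}
\end{equation}
Let $U^{(j)}$ be six times the value of the greedy set on $X_{t_{j-1}}$
with budget $k$. Call $t$ \emph{easy} if $f(H_t)\ge\frac23U^{(j)}$. Group
the other times of the block by the value of
$\lfloor Nf(H_t)/U^{(j)}\rfloor$, and \emph{mark} the first time in each
group.

\begin{lemma}[Marked times suffice]
\label{lem:marked}
Each block has at most $\min\{w,N\}$ marked times. Let $t$ be in block
$j$. If $t$ is easy, then $f(H_t)\ge\frac23\OPT_t$. Otherwise
$\OPT_t\le P_t<U^{(j)}\le6\OPT_t$, and the block has a marked time
$t'\le t$ with $P_{t'}\ge\OPT_t-\eta U^{(j)}$.
\end{lemma}

For a set $Y$ and $0\le\lambda\le1$, let $[Y]_\lambda$ consist of the
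$\lfloor\lambda|Y|\rfloor$ earliest arrivals in $Y$. At time
$t=t_{j-1}+r$ with $1\le r\le w$, the algorithm outputs
\begin{equation}
\begin{gathered}
 S_t=K_t\cup(X_t\setminus X_{t-\Lambda}),\qquad\text{where}\\
 K_t=A_j\cup[A_{j-1}\setminus A_j]_{(w-r)/w}\cup[A_{j+1}\setminus A_j]_{(r-1)/w}.
\end{gathered}
 \label{eq:output}
\end{equation}
So the current core is held in full, while the previous core leaves and
the next one enters gradually.

\begin{center}
\begin{minipage}{0.97\textwidth}
\hrule\vspace{5pt}
\textbf{Algorithm 2. Deterministic algorithm}
\begin{enumerate}
\item If $k<N$, output the greedy set on $X_t$ at each time $t$ and skip
the other steps. Otherwise set the parameters~\eqref{eq:parameters} and
start with $x=0$ and no tasks.
\item At each time $t$, output the set~\eqref{eq:output}.
\item At each time $t_i$ with $i\ge1$, also run phase $i$:
\begin{enumerate}[label=(\alph*)]
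\item for each marked time $t$ of block $j=i+L+1$, create a task $t$ with
$G_t=\varnothing$, $R_t=X_t\setminus X_{t_i}$, $a_t=0$ and
$T_t=U_t=U^{(j)}$;
\item put $X=X_{t_i}$, giving $x$ the value $0$ on new elements, and put
$Q_t=X_t\setminus X_{t_i}$ for every task;
\item run Algorithm~1 exactly $M/L$ times and record $E_i$ and $Z_i$;
\item discard the tasks of block $i+2$.
\end{enumerate}
\end{enumerate}
\vspace{2pt}\hrule
\end{minipage}
\end{center}

The benchmark of task $t$ is the number $P_t$ in~\eqref{eq:P}. The set
$R_t$ stays fixed during the life of the task, whereas $Q_t$ shrinks from
phase to phase.

\begin{lemma}[States and cores]
\label{lem:run}
Let $k\ge N$. Every call of Algorithm~1 made by Algorithm~2 starts in an
admissible state that is on schedule, and queries only sets of at most
$k$ elements. For every $j$,
\[
 |A_j|\le(1-5\eta)k\qquad\text{and}\qquad
 |A_{j+1}\setminus A_j|,\ |A_j\setminus A_{j+1}|\le k/L+2J.
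\]
\end{lemma}

A task lives for $M$ steps and stays on schedule, so it ends with a value
close to $\beta_MP_t$, and $\beta_M\ge q-8\eta$. Consecutive cores differ
in $O(k/L+J)$ elements, and these changes are spread over $w$ arrivals.
This leads to our main theorem.

\begin{theorem}[Recourse $O(1/\eps)$ with short lookahead]
\label{thm:main}
Let $0<\eps\le1$. On every instance, the deterministic Algorithm~2 outputs
sets $S_t\subseteq X_t$ with $|S_t|\le k$ and
\[
 f(S_t)\ge(q-\eps)\OPT_t,\qquad C_t\le12\lceil26/\eps\rceil+2
 \qquad\text{for all }t.
\]
Its lookahead is at most $\eps k/13$. It makes
$O(n^2\min\{\eps^{-7},k^3\})$ queries in total, none on a set of more than
$k$ elements.
\end{theorem}

Appendix~\ref{app:algorithm} proves Lemmas~\ref{lem:marked}
and~\ref{lem:run} and Theorem~\ref{thm:main}.

\subsection{Optimality of the recourse}
\label{sec:lower}

The order $1/\eps$ cannot be reduced by randomization, by more lookahead,
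or by bounding the recourse only in expectation.

\begin{theorem}[Recourse $C$ loses $\Omega(1/C)$]
\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let
$C,k\ge1$ and $\Gamma\ge0$ be integers with
$\Gamma+2\le(c/C)\exp(ck/C)$. Then there is an $n=O(C^2k)$ such that the
following holds. Suppose a randomized algorithm with budget $k$ and full
foresight makes at most $\Gamma$ queries, on sets of any size, and has
$\E C_t\le C$ for all $t$, on every instance with $n$ elements. Then some
such instance has a time $t$ with $\OPT_t>0$ and
\[
 \E f(S_t)\le(q-c/C)\OPT_t.
\]
\end{theorem}

For fixed $C$, the theorem allows a number of queries that is exponential
in $n$. The instance has two classes $V_1$ and $V_2$ of old elements,
followed by a small class $V_3$. Before $V_3$ arrives, the optimum is
hidden in $V_1$, and the ratio $q$ requires spending the budget on $V_1$.
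Afterwards a slightly better optimum is hidden in $V_2\cup V_3$, and a set
taken mostly from $V_1$ falls short of $q$. The class $V_3$ is too short
for the change to be made. Appendix~\ref{app:lower} gives the proof.

Combining both theorems with the barrier of \citet{fu2026} settles the
recourse for every amount of lookahead.

\begin{corollary}[Recourse, accuracy and lookahead]
\label{cor:tradeoff}
Let $0<\eps\le0.03$. The constants below are absolute.
\begin{enumerate}[label=(\alph*)]
\item For all integers $k\ge1$ and $\Lambda\ge0$, a deterministic
algorithm with lookahead $\Lambda$ and $O(n^2k^3)$ queries has ratio
$q-\eps$ and recourse $O(1/\eps+k/(\Lambda+1))$.
\item Fix a polynomial $p$, and let $k$ be sufficiently large in terms of
$\eps$ and $p$. For every $\Lambda\ge0$, every randomized algorithm with
lookahead $\Lambda$, at most $p(n)$ queries and ratio $q-\eps$ has
worst-case recourse $\Omega(1/\eps+k/(\Lambda+1))$.
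\end{enumerate}
\end{corollary}

The term $k/(\Lambda+1)$ in part~(b) is due to
\citet[Proposition~5.8]{aggarwal2026}. The rest of the corollary is new.
Appendix~\ref{app:tradeoff} proves it.

\section{Conclusion}
\label{sec:conclusion}

For algorithms with polynomially many queries and enough lookahead, a
constant recourse $C$ costs $\Theta(1/C)$ in the ratio, and neither
randomization nor knowledge of the whole sequence changes this order. We
have not optimized the constants or the factor $\eps^{-7}$. We do not know
whether recourse $O(1/\eps)$ is possible with a number of queries that is
nearly linear in $n$.

\appendix

\section{Proof of Lemma~\ref{lem:lovasz} (growing and thinning)}
\label{app:lovasz}

We recall the chain inequality for the Lov\'asz extension. Let
$z_1,\ldots,z_s$ be distinct elements of $X$, and put
$\omega_l=g(z_l\mid\{z_1,\ldots,z_{l-1}\})$. Adding the elements of a set
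$S\subseteq\{z_1,\ldots,z_s\}$ in this order and using submodularity shows
that $g(S)\ge g(\varnothing)+\sum_{l:z_l\in S}\omega_l$, with equality if
$S$ is an initial segment. Integrating over level sets, every
$y\in[0,1]^X$ supported on $\{z_1,\ldots,z_s\}$ satisfies
\begin{equation}
 \hat g(y)\ge g(\varnothing)+\sum_{l=1}^s\omega_ly_{z_l},
 \qquad\text{with equality if }y_{z_1}\ge\cdots\ge y_{z_s}.
 \label{eq:chain}
\end{equation}

\begin{proof}
(a) List $Z$ in nonincreasing order of $x$, followed by $e$ if
$e\notin Z$. Then~\eqref{eq:chain} is an equality for $x$, and the weights
of the elements of $Z$ add up to $g(Z)-g(\varnothing)$.
Applying~\eqref{eq:chain} to $x'$ gives
\[
 \hat g(x')\ge g(\varnothing)+(1-\gamma)[\hat g(x)-g(\varnothing)]
 +\gamma[g(Z)-g(\varnothing)]+\gamma k\,g(e\mid Z),
\]
which is the claim. This includes the case $e\in Z$, where
$g(e\mid Z)=0$.

(b) List the support of $x'$ in nonincreasing order of $x'$, and compute
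the weight vector $\omega^{(t)}\in\mathbb R^{J+1}$ of each $g_t$ for this
order. There are at most $J$ of these vectors, so some nonzero
$\xi\in\mathbb R^{J+1}$ is orthogonal to all of them. Choose its sign so
that its coordinates have a nonpositive sum, and regard it as a vector on
the support of $x'$. Let $y=x'+\lambda\xi$ for the largest $\lambda$ with
$y\in[0,1]^X$. Then $\lambda>0$, one of the $J+1$ coordinates has reached
$0$ or $1$, and $\|y\|\le\|x'\|$. The right side of~\eqref{eq:chain} is
the same for $y$ and $x'$, and for $x'$ it equals $\hat g_t(x')$. Hence
$\hat g_t(y)\ge\hat g_t(x')$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:marked} and~\ref{lem:run} and Theorem~\ref{thm:main}}
\label{app:algorithm}

When $k\ge N$, we have $b\ge1$ and $w\ge1$. Since
$\lfloor z\rfloor\ge z/2$ for $z\ge1$, the
parameters~\eqref{eq:parameters} satisfy
\begin{equation}
 \frac{\eta k}4\le Lw\le\eta k,\qquad J\le\min\{Lw,N^2\},\qquad
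 \Lambda\le2\eta k,\qquad\gamma\le\frac{\eta^2}{(k+2)J}.
 \label{eq:facts}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:marked}}

\begin{proof}
A block has at most $w$ times. For a time that is not easy,
$U^{(j)}>0$ and $\lfloor Nf(H_t)/U^{(j)}\rfloor\in\{0,\ldots,N-1\}$. This
bounds the number of marked times.

The greedy guarantee gives
$3\OPT_{t_{j-1}}\le U^{(j)}\le6\OPT_{t_{j-1}}\le6\OPT_t$. An optimal set
at time $t$ is contained in the union of $H_t$ and at most $k$ elements of
$X_{t_{j-1}}$. With subadditivity, this gives
\[
 \OPT_t\le P_t\le\OPT_{t_{j-1}}+f(H_t)\le\tfrac13U^{(j)}+f(H_t).
\]
The right side is at most $\frac32f(H_t)$ if $t$ is easy, and is less than
$U^{(j)}$ otherwise. In the second case let $t'\le t$ be the marked time
in the group of $t$. Then $H_{t'}\subseteq H_t$ and
$f(H_t)-f(H_{t'})\le\eta U^{(j)}$. By~\eqref{eq:dr}, every set $O$ has
$f(O\cup H_t)-f(O\cup H_{t'})\le f(H_t)-f(H_{t'})$. Therefore
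$P_{t'}\ge P_t-\eta U^{(j)}\ge\OPT_t-\eta U^{(j)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:run}}

\begin{proof}
We use induction on the calls of Algorithm~1, and assume that
Theorem~\ref{thm:step} applied to all earlier calls.

We first count settled elements. Consider $h$ consecutive phases, the last
of which may be unfinished. At their start $\|x\|\le J$, and they contain
at most $hM/L$ steps. Summing~\eqref{eq:mass} and using $J\le\eta k$, the
number of elements settled in them is at most
\begin{equation}
 J+\frac hL(1-8\eta)(k+J)\le J+\frac hL(1-7\eta)k.
 \label{eq:count}
\end{equation}

Now consider a call in phase $i$. The tasks belong to blocks $j$ with
$i+2\le j\le i+L+1$, so by Lemma~\ref{lem:marked} there are at most
$L\min\{w,N\}=J$ of them. For a task $t$ of block $j$, we have
$t_{j-L-1}\le t_i\le t_{j-1}$, and hence
\[
 H_t\subseteq Q_t\subseteq R_t=X_t\setminus X_{t_{j-L-1}}.
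\]
The set $G_t$ consists of the elements settled since the start of phase
$j-L-1$. Thus the sets $G_t$ decrease with $t$ and the sets $Q_t$ increase
with $t$, which is (A1). If $O^*$ attains $P_t$ in~\eqref{eq:P}, then
$O=O^*\cap X_{t_i}$ satisfies $O\cup Q_t\supseteq O^*\cup H_t$, which
gives (A2).

For (A3), the task has lived through fewer than $M$ steps, so
$\alpha_{a_t+1}\le\alpha_M=(1-8\eta)/(1-\gamma)\le1$.
By~\eqref{eq:count} with $h\le L$,
\[
 |G_t\cup Z|\le(1-7\eta)k+2J\le(1-5\eta)k.
\]
Also $|R_t|\le\Lambda\le2\eta k$ and $1\le\eta k$. So for $e\in X$, the
set $G_t\cup R_t\cup Z\cup\{e\}$ is a subset of $X_t$ with at most $k$
elements. Its value is at most $\OPT_t<U^{(j)}=U_t$ by
Lemma~\ref{lem:marked}. This proves (A3) and the claim on the size of
queries.

A new task has $T_t=U_t>P_t$, and its deficit is zero because
$\beta_0=0$. Discarding tasks, enlarging $X$ and redefining $Q_t$ do not
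change the deficits of the remaining tasks. So~\eqref{eq:schedule} carries
over from the end of the previous call, and the induction is complete.

Finally, \eqref{eq:core} and~\eqref{eq:count} with $h\le L$ give
$|A_j|\le(1-7\eta)k+2J\le(1-5\eta)k$. Moreover,
\[
 A_{j+1}\setminus A_j\subseteq E_{j-1}\cup Z_{j-1},\qquad
 A_j\setminus A_{j+1}\subseteq E_{j-L-1}\cup Z_{j-2}.
\]
By~\eqref{eq:count} with $h=1$, each of these sets has at most $k/L+2J$
elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $k<N$, greedy has ratio $q$ and recourse at most $2k<2N$. It needs no
lookahead and makes $O(n^2k)$ queries, and $k\le\min\{N^7,k^3\}$. Assume
from now on that $k\ge N$, and put $\Delta=k/L+2J$.

\emph{Lookahead and feasibility.} Phase $i$ uses only elements that arrive
by time $t_{i+L+1}=t_i+\Lambda$, and $\Lambda\le2\eta k\le\eps k/13$. The
output in block $j$ uses $A_{j-1}$, $A_j$ and $A_{j+1}$. These sets are
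known at time $t_{j-1}$ and are contained in $X_{t_{j-1}}$, so
$S_t\subseteq X_t$. If $w=1$, both brackets in~\eqref{eq:output} are
empty. If $w\ge2$, then $L=N$, so the brackets together have at most
$\Delta\le3\eta k$ elements. In both cases Lemma~\ref{lem:run} gives
$|S_t|\le(1-5\eta)k+3\eta k+2\eta k=k$.

\emph{Recourse.} By~\eqref{eq:facts}, $\Delta/w\le k/(Lw)+2L\le6N$. Within
a block, each bracket in~\eqref{eq:output} changes by at most
$\lceil\Delta/w\rceil\le6N$ elements per arrival. At the boundary between
two blocks,
\[
 K_{t_j}=A_j\cup[A_{j+1}\setminus A_j]_{(w-1)/w},\qquad
 K_{t_j+1}=A_{j+1}\cup[A_j\setminus A_{j+1}]_{(w-1)/w},
\]
so again at most $\lceil\Delta/w\rceil$ elements enter and at most that
many leave. Also $K_1=\varnothing$. The set of the last $\Lambda$ arrivals
changes by at most two elements. Hence $C_t\le12N+2$.

\emph{Value.} Let $t$ be in block $j$. If $j\le L+1$, then $t\le\Lambda$
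and $S_t=X_t$, which is optimal. Let $j\ge L+2$. Since
$t-\Lambda\le t_{j-L-1}$,
\[
 S_t\supseteq A_j\cup(X_t\setminus X_{t_{j-L-1}})\supseteq H_t.
\]
If $t$ is easy, then $f(S_t)\ge\frac23\OPT_t\ge q\OPT_t$ by
Lemma~\ref{lem:marked}. Otherwise take the marked time $t'\le t$ from that
lemma, and write $U=U^{(j)}$. At the end of phase $j-2$, task $t'$ has age
$M$ and $G_{t'}\cup Z=A_j$, and the state is on schedule by
Lemma~\ref{lem:run} and Theorem~\ref{thm:step}. In particular
$D_{t'}\le\eta$ and $T_{t'}\ge P_{t'}-\eta U\ge\OPT_t-2\eta U$. Using
$S_t\supseteq A_j\cup R_{t'}$ and $\alpha_M\le1$,
\[
 f(S_t)\ge g_{t',M}(Z)\ge\Psi_{t'}\ge\beta_MT_{t'}-\eta U
 \ge\beta_M\OPT_t-3\eta U\ge(\beta_M-18\eta)\OPT_t.
\]
Since $e^{-1+s}\le e^{-1}+s$ for $0\le s\le1$, we have
$\beta_M\ge1-e^{-\gamma M}=1-e^{-1+8\eta}\ge q-8\eta$. The ratio is
therefore at least $q-26\eta\ge q-\eps$.

\emph{Queries.} There are at most $n/w$ phases. Each has $M/L$ steps of
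$O(nJ)$ queries, because $J\le k<n$. By~\eqref{eq:facts}, the total for
all steps is
\[
 O\Bigl(n^2N^2J^2\,\frac k{Lw}\Bigr)=O(n^2N^3J^2).
\]
Finding the marked times costs one greedy run and at most $w$ further
queries per phase, all on sets of at most $k$ elements. This adds
$O(n^2k/w)=O(n^2NL)$ queries, which is no larger since $L\le J$. The bound
$J\le N^2$ gives $N^3J^2\le N^7$, and the bound $J\le k/N$ gives
$N^3J^2\le Nk^2\le k^3$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:tradeoff}}
\label{app:lower}

\subsection{The hard instance}

We prove the theorem with $c=10^{-10}$. Its hypothesis forces
$k\ge C/c$. Put
\[
 m_3=\Bigl\lfloor\frac k{2\cdot10^5C}\Bigr\rfloor,\qquad d=\frac{m_3}k,
 \qquad m_1=k,\qquad m_2=(1-d)k,\qquad
 \delta_1=\delta_2=\frac d{100},\qquad\delta_3=\frac1{100}.
\]
Then $m_3\ge1$ and $1/(4\cdot10^5C)\le d\le1/(2\cdot10^5C)$. The ground
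set is the disjoint union of classes $V_1,V_2,V_3$ with
$|V_i|=\lceil2m_i/\delta_i^2\rceil$, which arrive one after another in a
fixed order. Thus $n=O(C^2k)$ and
\begin{equation}
 |V_3|=2\cdot10^4m_3\le\frac k{10C}.
 \label{eq:short}
\end{equation}
The two times of interest are $s_1=|V_1|+|V_2|$ and $s_2=n$.

Choose sets $O_i\subseteq V_i$ with $|O_i|=m_i$, uniformly and
independently. Define $\psi_i(z)=e^{-z}$ for $0\le z\le\delta_i$, and
continue along the tangent, $\psi_i(z)=e^{-\delta_i}(1+\delta_i-z)$, for
$\delta_i\le z\le1$. This function is positive, decreasing and convex, and
it satisfies $\psi_i(z)\le e^{-z}$ and $\psi_i(1)\le\delta_i$. Let
\begin{align*}
 u_i(S)&=\max\Bigl\{\delta_i,\
 \exp\Bigl(-\frac{|S\cap(V_i\setminus O_i)|}{m_i}\Bigr)\,
 \psi_i\Bigl(\frac{|S\cap O_i|}{m_i}\Bigr)\Bigr\},\\
 \bar u_i(S)&=\max\Bigl\{\delta_i,\ \exp\Bigl(-\frac{|S\cap V_i|}{m_i}\Bigr)\Bigr\}.
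\end{align*}
The objective is
\begin{equation}
 f=(1-d)(1-u_1u_2)+d\,(1-u_1u_3)+\frac d2\,(1-u_3).
 \label{eq:hard}
\end{equation}
Let $\bar f$ be the same expression with $\bar u_i$ in place of $u_i$. It
does not depend on the sets $O_i$.

\begin{lemma}[The instance hides its optimal sets]
\label{lem:hide}
The functions $f$ and $\bar f$ are monotone and submodular, vanish on
$\varnothing$, and take values in $[0,3/2]$. For every choice of the sets
$O_i$, the optima of $f$ satisfy
\begin{equation}
 \OPT_{s_1}+\OPT_{s_2}\ge2+d/2-0.035\,d.
 \label{eq:opt-sum}
\end{equation}
For every fixed $S\subseteq V$, $\Pr\{f(S)\ne\bar f(S)\}\le3\exp(-ck/C)$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the class of nonnegative nonincreasing set functions
$u$ for which the drop $u(S)-u(S\cup\{e\})$ is nonincreasing in $S$, for
$e\notin S$. If $u\in\mathcal U$, then $1-u$ is monotone and submodular.
The class contains every nonnegative nonincreasing convex function of
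$|S\cap Y|$ for a fixed set $Y$. It is closed under products, since the
drop of $uu'$ is
\[
 [u(S)-u(S\cup\{e\})]\,u'(S)+u(S\cup\{e\})\,[u'(S)-u'(S\cup\{e\})],
\]
and all four factors are nonnegative and nonincreasing in $S$. It is also
closed under taking the maximum with a constant $\delta$, since the drop
of $\max\{\delta,u\}$ is
$\min\{u(S)-u(S\cup\{e\}),(u(S)-\delta)_+\}$. Hence the functions $u_i$,
$\bar u_i$ and their products lie in $\mathcal U$. They equal $1$ on
$\varnothing$, and the first claim follows.

We have $u_i(O_i)=\delta_i$ and $|O_1|=|O_2\cup O_3|=k$. Therefore
$\OPT_{s_1}\ge f(O_1)=1-\delta_1$ and
$\OPT_{s_2}\ge f(O_2\cup O_3)\ge1+d/2-\delta_2-\frac32d\delta_3$. Adding
these gives~\eqref{eq:opt-sum}.

Fix $S$ and $i$. If $|S\cap V_i|\ge m_i/\delta_i$, then
$u_i(S)=\bar u_i(S)=\delta_i$, because $\psi_i(z)\le e^{-z}$ and
$e^{-1/\delta_i}\le\delta_i$. Otherwise $|S\cap O_i|$ is hypergeometric
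with mean at most $(m_i/\delta_i)(m_i/|V_i|)\le\delta_im_i/2$. The
Chernoff bound holds for sampling without replacement
\citep{hoeffding1963}, and says that a count with mean at most $\mu$
reaches $2\mu$ with probability at most $e^{-\mu/3}$. So, except with
probability $\exp(-\delta_im_i/6)$, we have $|S\cap O_i|\le\delta_im_i$
and hence $u_i(S)=\bar u_i(S)$. For each $i$,
$\delta_im_i/6\ge dk/1200\ge ck/C$. A union bound over $i$ finishes the
proof.
\end{proof}

\begin{lemma}[Nearby sets cannot both be good]
\label{lem:two-times}
If $S\subseteq V_1\cup V_2$ and $S'\subseteq V$ have at most $k$ elements
each, then
\[
 \bar f(S)+\bar f(S')\le q\Bigl(2+\frac d2\Bigr)
 -\frac de\Bigl(0.17-0.6\,\frac{|S\triangle S'|}k\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Y$ be any set of at most $k$ elements, and write
$|Y\cap V_1|=(1-y)k$ and $|Y\cap V_3|=\nu dk$. Then $0\le y\le1$ and
$|Y\cap V_2|\le(y-\nu d)k$. Thus $e\,\bar u_1(Y)\ge e^y$,
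$\bar u_3(Y)\ge e^{-\nu}$, and
\[
 e\,\bar u_1(Y)\bar u_2(Y)\ge\exp\Bigl(y-\frac{y-\nu d}{1-d}\Bigr)
 =\exp\Bigl(\frac{d(\nu-y)}{1-d}\Bigr)\ge1+\frac{d(\nu-y)}{1-d}.
\]
Substituting in the definition of $\bar f$ gives
\begin{equation}
 e\Bigl(1+\frac d2-\bar f(Y)\Bigr)
 \ge1+d\Bigl[\nu-y-1+e^{-\nu}\Bigl(e^y+\frac e2\Bigr)\Bigr].
 \label{eq:residual}
\end{equation}

Let $y_1$ and $y_2$ be the values of $y$ for $S$ and $S'$. For $S$ we have
$\nu=0$, so~\eqref{eq:residual} and $e^y\ge1+y+y^2/2$ give
\[
 \bar f(S)\le q-\frac de\cdot\frac{y_1^2}2.
\]
For $S'$ we use $\nu+Ke^{-\nu}\ge1+\ln K$, which holds for all real $\nu$
and all $K>0$. The bracket in~\eqref{eq:residual} is then at least
$\ln(1+e^{1-y_2}/2)$, so
\[
 \bar f(S')\le q\Bigl(1+\frac d2\Bigr)-\frac de\,\phi(y_2),
 \qquad\text{where }\phi(y)=\ln\Bigl(1+\frac{e^{1-y}}2\Bigr)-\frac12.
\]
Now $\phi(0)>0.35$, and $\phi'(y)\ge-e/(2+e)>-0.6$ for $y\ge0$. Also
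$y_2\le y_1+|S\triangle S'|/k$. Hence
\[
 \frac{y_1^2}2+\phi(y_2)
 \ge\frac{y_1^2}2-0.6\,y_1+0.35-0.6\,\frac{|S\triangle S'|}k
 \ge0.17-0.6\,\frac{|S\triangle S'|}k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Run the algorithm on $\bar f$, which is a valid instance by
Lemma~\ref{lem:hide}, and let $\bar S$ and $\bar S'$ be its outputs at
times $s_1$ and $s_2$. By the recourse bound and~\eqref{eq:short},
$\E|\bar S\triangle\bar S'|\le C|V_3|\le k/10$. Since $0.11/e>0.04$,
Lemma~\ref{lem:two-times} gives
\[
 \E[\bar f(\bar S)+\bar f(\bar S')]\le q(2+d/2)-0.04\,d.
\]

Fix the random bits of the algorithm. Its run on $\bar f$ determines at
most $\Gamma$ queried sets and the two sets $\bar S,\bar S'$, none of which
depends on the sets $O_i$. By Lemma~\ref{lem:hide}, $f$ and $\bar f$ agree
on all of them, except with probability at most
$3(\Gamma+2)\exp(-ck/C)\le3c/C$. When they agree, the run on $f$ is
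identical to the run on $\bar f$. When they do not, the two outputs on $f$
have total value at most $3$. As $9c/C\le0.001\,d$, the run on $f$
satisfies
\[
 \E[f(S_{s_1})+f(S_{s_2})]\le q(2+d/2)-0.039\,d,
\]
where the expectation is over the random bits and the sets $O_i$.

Fix sets $O_i$ for which this inequality holds in expectation over the
random bits alone, and put $\Sigma=\OPT_{s_1}+\OPT_{s_2}\le3$.
By~\eqref{eq:opt-sum} and $0.035\,q<0.023$,
\[
 \E f(S_{s_1})+\E f(S_{s_2})\le q\Sigma-0.016\,d\le(q-0.005\,d)\Sigma.
\]
So at one of the two times $\E f(S_t)\le(q-0.005\,d)\OPT_t$. Both optima
are positive, and $0.005\,d\ge c/C$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tradeoff}}
\label{app:tradeoff}

We use \citet[Theorem~1.1(ii)]{fu2026} with $\zeta=0.01$. It gives
constants $c_0,d_0>0$ such that, for all sufficiently large $k$, the
following holds. If a randomized algorithm without lookahead always makes
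at most $\exp(c_0k)$ queries and has recourse at most $c_0k$ on instances
with at most $d_0k$ elements, then on one such instance
$\E f(S_t)<(2-\sqrt2+0.01)\OPT_t$ at the last arrival.

\begin{proof}
(a) Apply Theorem~\ref{thm:main} with accuracy
$\eps'=\min\{\eps,(\Lambda+1)/k\}$. The lookahead it needs is an integer
that is at most $(\Lambda+1)/13$, hence at most $\Lambda$. The recourse is
$O(1/\eps')=O(1/\eps+k/(\Lambda+1))$.

(b) Let $C\ge1$ be the worst-case recourse. Suppose that $C<c/\eps$. For
$k$ large in terms of $\eps$ and $p$, the number of queries on instances
with $O(C^2k)$ elements meets the hypothesis of Theorem~\ref{thm:lower}.
The ratio is then at most $q-c/C<q-\eps$, a contradiction. So
$C\ge c/\eps$.

It remains to show $C=\Omega(k/(\Lambda+1))$, which is trivial if
$\Lambda\ge k$. For $\Lambda<k$ we repeat the padding argument of
\citet[Proposition~5.8]{aggarwal2026}, to make clear that its constant is
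absolute. Insert $\Lambda$ elements that never affect $f$ after each
arrival. When a real element arrives, run the given algorithm on the
padded sequence up to that element, and output the real elements of its
set. Up to that point it sees only padding and real elements that have
arrived, so this simulation has no lookahead. It has recourse at most
$C(\Lambda+1)$ and ratio $q-\eps>2-\sqrt2+0.01$. On instances with at most
$d_0k$ elements, its number of queries is polynomial in $k$. For large
$k$, the cited theorem therefore forces $C(\Lambda+1)>c_0k$.
\end{proof}

\end{document}
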